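# A short proof of the Christensen–Veliche test for Gorensteinness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative noetherian ring with a dualizing complex $D$, let $P\to D$ be a projective resolution, and let $K$ be the cone of $R\to\operatorname{Hom}(P,P)$. Christensen and Veliche proved that $R$ is Gorenstein if and only if $K\otimes D$ is acyclic. We give a short proof by examining one explicit cycle. The proof also shows that, over a local ring, the vanishing of a single homology module of $K\otimes D$ suffices.

## 1. The theorem

Throughout, $R$ is a commutative noetherian ring, complexes are graded homologically, and unadorned $\otimes$ and $\operatorname{Hom}$ are over $R$. The ring $R$ is *Gorenstein* if $R_{\mathfrak m}$ has finite injective dimension over itself for every maximal ideal $\mathfrak m$.

Let $D$ be a *dualizing complex*: a bounded complex of injective modules, with finitely generated homology, such that the homothety $R\to\operatorname{Hom}(D,D)$ is a quasi-isomorphism. As in [CV, 2.1], choose a quasi-isomorphism $\pi\colon P\to D$, where each $P_i$ is finitely generated projective and $P_i=0$ for $i\ll0$. Set

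$$K=\operatorname{Cone}\bigl(\chi\colon R\to\operatorname{Hom}(P,P)\bigr),\qquad \chi(r)=r\,\mathrm{id}_P .$$

For a maximal ideal $\mathfrak m$, let $n(\mathfrak m)$ be the least $i$ with $H_i(D)_{\mathfrak m}\neq0$. It exists by (F3) below.

**Theorem.** *The following conditions are equivalent.*

- (a) *$R$ is Gorenstein.*
- (b) *$K$ is contractible.*
- (c) *$K\otimes D$ is acyclic.*
- (d) *$H_{n(\mathfrak m)}(K\otimes D)=0$ for every maximal ideal $\mathfrak m$.*

The equivalence (a)⇔(c) is the main theorem of Christensen and Veliche [CV, Theorem 2.2], in its full generality.

### Previous work

Iyengar and Krause [IK, Corollary 5.5] proved that a ring with a dualizing complex is Gorenstein if and only if every acyclic complex of projective modules is totally acyclic, and likewise for injective modules. Murfet and Salarian [MS] and Christensen and Kato [CK] gave versions without a dualizing complex. These criteria involve all acyclic complexes. The point of [CV] is that the one complex $K$ suffices.

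The only proof of (c)⇒(a) that I know in the literature is the original one. It has two stages.

1. **Identify $\operatorname{Hom}(P,P)\otimes D$ with $\mathbf R\mathrm{Hom}(D,D\otimes^{\mathbf L}D)$.** This uses flatness of products of flat modules, an acyclicity lemma for unbounded tensor products, and a truncation of $P$. It also uses a lemma that moves a tensor product past infinite products, and a semi-injective resolution of an unbounded complex.

2. **Deduce Gorensteinness from $D\simeq\mathbf R\mathrm{Hom}(D,D\otimes^{\mathbf L}D)$.** This uses a resolution of the residue field $k$, the computation of $\mathbf R\mathrm{Hom}(k,D)$, and a chain of adjunctions. It ends by citing a criterion for finite flat dimension and the theorem that a local ring whose dualizing complex has finite flat dimension is Gorenstein.

Over a local ring, a theorem of Frankild and Sather-Wagstaff [FS, Theorem C] can replace the second stage. The isomorphism there makes $D\otimes^{\mathbf L}D$ semidualizing, and their theorem then makes $D$ a shift of $R$. They prove it by noting that the map interchanging the two tensor factors is homotopic to a scalar, and reducing modulo the maximal ideal. This route still requires the first stage.

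### What is new

We bypass the first stage altogether: the complex $\operatorname{Hom}(P,P)\otimes D$ is never identified. Instead, $\pi$ supplies an explicit cycle in it. The hypothesis, applied to this one cycle, gives an identity

$$w\otimes v=v'\otimes w\quad\text{for all } w\in V=H(k\otimes P),\qquad\text{with } v\ne0 .$$

This forces $\dim_kV=1$, so $D$ is locally a shift of $R$. The idea of this last piece of linear algebra comes from [FS]. Maps of the form $y\mapsto y\otimes x$ also appear in Kimura's freeness criterion for modules [Ki, Lemma 2.4]. We use no result from either paper, and none of the tools listed in the two stages above.

The argument also gives the sharper condition (d), which appears to be new. For example, if $R$ is local and $H(D)$ begins in degree $0$, then $R$ is Gorenstein if and only if $H_0(K\otimes D)=0$.

## 2. Standard facts

We use three textbook facts.

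**(F1)** If $Q$ is a bounded below complex of projective modules, then $\operatorname{Hom}(Q,-)$ and $-\otimes Q$ preserve quasi-isomorphisms [AF, §1]. Hence two chain maps out of $Q$ are homotopic if they become so after composition with a quasi-isomorphism. Also, a quasi-isomorphism between two such complexes is a homotopy equivalence. Dually, $\operatorname{Hom}(-,D)$ preserves quasi-isomorphisms.

**(F2)** Over a local ring with maximal ideal $\mathfrak n$, a bounded below complex of finitely generated free modules is homotopy equivalent to a complex $F$ of the same kind that is *minimal*, meaning $\partial F\subseteq\mathfrak nF$ [Ro, Chapter 2].

**(F3)** The complex $D_{\mathfrak m}$ is dualizing for $R_{\mathfrak m}$, and in particular has nonzero homology [Ha, V.2.3]. Over a local ring, a dualizing complex is unique up to shift and quasi-isomorphism [Ha, V.3.1].

Uniqueness is used only for the easy implication (a)⇒(b).

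## 3. Proof of the theorem

The implications (b)⇒(c)⇒(d) are immediate.

### (d)⇒(a)

Fix a maximal ideal $\mathfrak m$, and put $k=R/\mathfrak m$ and $V=H(k\otimes P)$. Shifting $D$ and $P$ together does not change $K$ up to isomorphism. So we may assume that $n(\mathfrak m)=0$, and then $H_0(D\otimes K)=0$.

Let $F$ be a minimal complex homotopy equivalent to $P_{\mathfrak m}$, so that $V\cong k\otimes F$. By Nakayama's lemma, the lowest nonzero term of $F$ is $F_0$. Thus $H_0(P)_{\mathfrak m}\cong H_0(F)$ maps onto $V_0\cong k\otimes F_0\neq0$. We can therefore choose a cycle $x\in P_0$ whose class $v\in V$ is nonzero.

**The cycle.** For every complex $X$ there is a natural chain map

$$\theta_X\colon D\otimes\operatorname{Hom}(P,X)\longrightarrow\operatorname{Hom}(P,D\otimes X),\qquad \theta_X(d\otimes f)(y)=d\otimes f(y).$$

The map $\theta_R$ is bijective. Indeed, $D$ is bounded, so in each degree $\theta_R$ is a finite direct sum of the isomorphisms $D_i\otimes\operatorname{Hom}(P_j,R)\cong\operatorname{Hom}(P_j,D_i)$. Hence $\pi=\theta_R\bigl(\sum_t d_t\otimes f_t\bigr)$ for a $0$-cycle $\sum_t d_t\otimes f_t$. Pushing this cycle forward along the chain map $R\to P$, $1\mapsto x$, gives a $0$-cycle

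$$z=\sum_t d_t\otimes f_t(-)\,x\ \in\ D\otimes\operatorname{Hom}(P,P),\qquad\text{with}\quad \theta_P(z)(y)=\pi(y)\otimes x .$$

**Applying the hypothesis.** The sequence

$$H_0(D)\xrightarrow{\ d\,\mapsto\, d\otimes\mathrm{id}_P\ }H_0\bigl(D\otimes\operatorname{Hom}(P,P)\bigr)\longrightarrow H_0(D\otimes K)=0$$

is exact, and $H_0(\pi)$ is surjective. So $z$ is homologous to $\pi(x')\otimes\mathrm{id}_P$ for some cycle $x'\in P_0$. Applying $\theta_P$ shows that the chain maps $y\mapsto\pi(y)\otimes x$ and $y\mapsto\pi(x')\otimes y$, from $P$ to $D\otimes P$, are homotopic. By (F1) we may cancel the quasi-isomorphism $\pi\otimes P$. Thus

$$y\mapsto y\otimes x\qquad\text{and}\qquad y\mapsto x'\otimes y$$

are homotopic chain maps $P\to P\otimes P$.

**Reduction modulo $\mathfrak m$.** Tensor with $k$ and take homology. Since $k$ is a field, $H(k\otimes P\otimes P)=V\otimes_kV$. Writing $v'\in V$ for the class of $x'$, we obtain

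$$w\otimes v=v'\otimes w\qquad\text{for all } w\in V.$$

Choose a linear form $\lambda\colon V\to k$ with $\lambda(v)=1$, and apply it to the second factor. This gives $w=\lambda(w)v'$ for every $w$, so $\dim_kV=1$.

Hence $F$ is $R_{\mathfrak m}$, concentrated in degree $0$. So $R_{\mathfrak m}$ is quasi-isomorphic to $D_{\mathfrak m}$, a bounded complex of injective $R_{\mathfrak m}$-modules, and therefore has finite injective dimension. As $\mathfrak m$ was arbitrary, $R$ is Gorenstein.

### (a)⇒(b)

For each $\mathfrak m$, a finite injective resolution of $R_{\mathfrak m}$ is a dualizing complex, so $H(P)_{\mathfrak m}$ is a shift of $R_{\mathfrak m}$ by (F3). The finitely generated modules $H_i(P)$ are thus locally free, hence projective. Let $L=H(P)$, with zero differential. Splitting the surjections from cycles onto homology gives a quasi-isomorphism $L\to P$, which is a homotopy equivalence by (F1). It induces a homotopy equivalence

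$$h\colon\operatorname{Hom}(P,P)\to\operatorname{Hom}(L,L).$$

The map $\chi$ is a quasi-isomorphism by (F1), because $\operatorname{Hom}(P,\pi)\circ\chi$ is the homothety of $D$ followed by $\operatorname{Hom}(\pi,D)$. So $h\chi$ is a quasi-isomorphism between complexes with zero differential, that is, an isomorphism. Therefore $\chi$ is a homotopy equivalence, and its cone $K$ is contractible. ∎

## 4. The formulation by total acyclicity

For completeness, we recover the formulation in [CV, Remark 2.4].

**Corollary.** *The ring $R$ is Gorenstein if and only if $K\otimes I$ is acyclic for every injective module $I$.*

*Proof.* If $R$ is Gorenstein, then $K$ is contractible, and so is every $K\otimes I$. Conversely, $K\otimes D$ has a finite filtration whose quotients are shifts of the complexes $K\otimes D_i$. If these are acyclic, then so is $K\otimes D$, and the theorem applies. ∎
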